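# THE LIGHT CHARGINO IN SUPERGRAVITY UNIFICATION WITH HEAVY SUPERPARTNERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

An analytic upper limit on the light chargino mass is derived in supergravity unified models, with the naturalness bound on $m_0$ and $m_{\tilde g}$ raised from 1 TeV to 50 TeV. The analysis is at leading order and holds for every trilinear coupling $A_0$. It covers a bino-like neutralino ($|\mu|\ge1.5M_1$) at the small $\tan\beta$ favoured by proton stability. Charge and colour conservation is shown to limit stop annihilation into Higgs and Goldstone bosons, the process behind the heaviest known solutions. With all stoponium levels included, the relic density then requires $m_{\tilde W_1}\lesssim6.7$ TeV if the stop is at least 0.5% heavier than the neutralino, and $m_{\tilde W_1}\lesssim5.2$ TeV if it is at least 1% heavier. For arbitrary splitting, in the usual approximation of one bound state, the limits are $m_{\tilde Z_1}\lesssim5.4$ TeV and $m_{\tilde W_1}\lesssim9.5$ TeV. Scans without the vacuum constraint reach $m_{\tilde Z_1}\simeq8.5$ TeV. Limits are also given for a long-lived vacuum and for non-universal soft terms.

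## I. Introduction

Supergravity unification relates the whole SUSY spectrum to four parameters, so that proton decay and dark matter can limit the superpartner masses from above. Nath and Arnowitt$^{1)}$ found numerically that the two constraints together give $m_{\tilde W_1}\lesssim120$ GeV in SU(5) type models, assuming $m_0,m_{\tilde g}\lesssim1$ TeV. The LHC has since excluded that region. Here we ask what limit remains when the superpartners are allowed to be much heavier.

Later numerical work$^{2)}$ finds two kinds of solution with a sufficiently stable proton. One is a higgsino near 1.1 TeV. The other is a bino which coannihilates with the light stop, and this can be much heavier$^{3,4)}$. The longest strips known to us are those of Ellis, Evans, Luo, Olive and Zheng$^{4)}$. For $A_0/m_0=3$ and 5 they reach $m_{\tilde Z_1}\simeq8$–$8.5$ TeV, with little dependence on $\tan\beta$. This corresponds to a chargino near 14 TeV.

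These end points belong to selected values of $A_0/m_0$ and are not upper limits. The Higgs mass may shorten the strips, and with the default code of Ref. 4 it is generally more restrictive than vacuum stability. However, the codes compared there disagree by tens of GeV on the long strips. We know of no analytic limit valid for all $A_0$, apart from the unitarity limit$^{5)}$ of order 100 TeV.

We obtain such a limit from charge and colour conservation, which was among the constraints of Ref. 1. The idea that vacuum stability restricts annihilation through a trilinear coupling has been used for staus$^{6)}$. Colour breaking minima have been found numerically on the stop strip$^{7)}$, and an empirical metastability condition has been applied to stop coannihilation$^{8)}$. What is new here is a bound on the annihilation amplitude which is independent of all soft masses, and the mass limits that follow from it without a scan.

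Section II fixes the interactions and the approximations. Section III turns the constraints into inequalities. In Section IV we derive mass sum rules and bound the annihilation rates. The limits are obtained in Section V, and Section VI summarizes them.

## II. The model: fields and couplings

We write $m$ for the mass of the lightest neutralino $\tilde Z_1$, and $M_a$ for the gaugino masses. All parameters are real. We consider
$$|\mu|\ge1.5M_1,\qquad 1.5\le\tan\beta\lesssim10. \tag{2.1}$$
The first condition makes $\tilde Z_1$ a bino with $m=M_1$, and includes the scaling region of Ref. 1. The second lets us neglect all Yukawa couplings except $h_t$, as was also done there. Every limit below exceeds $m=2.8$ TeV, so we may assume $m\ge2.8$ TeV throughout.

At these masses electroweak breaking is a small effect. The light Higgs doublet $H$ is effectively massless and contains the Goldstone bosons. It enters $H_2$ with weight $\sin\beta$ and $H_1^*$ with weight $\cos\beta$. Let $\tilde Q$ and $\tilde U$ be the third generation squark doublet and the stop singlet, and define
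$$y=h_t\sin\beta,\qquad X=A_t+\mu\cot\beta,\qquad c=|\cos2\beta|. \tag{2.2}$$
Then $5/13\le c\le1$ and $h_t^2=2y^2/(1+c)$. For the neutral Higgs field and stop fields aligned in colour, the potential is
$$
\begin{aligned}
V={}&m_Q^2|\tilde Q|^2+m_U^2|\tilde U|^2+(yXH\tilde Q\tilde U+{\rm h.c.})+y^2|H|^2(|\tilde Q|^2+|\tilde U|^2)+h_t^2|\tilde Q\tilde U|^2\\
&+\frac{g_3^2}{6}(|\tilde Q|^2-|\tilde U|^2)^2+\frac{g_2^2}{8}(c|H|^2-|\tilde Q|^2)^2+\frac{g_Y^2}{2}\Big(\frac c2|H|^2+\frac16|\tilde Q|^2-\frac23|\tilde U|^2\Big)^2 .
\end{aligned}\tag{2.3}
$$

The parameters are evaluated at a typical squark mass $Q$, which lies between about 7 and 65 TeV. We use the largest values that Standard Model running$^{9)}$ gives in this range, to two digits:
$$y^2=0.60,\qquad g_3^2=0.93,\qquad g_2^2=0.40,\qquad g_Y^2=0.14. \tag{2.4}$$
The colour singlet Coulomb coupling is taken at the smallest Bohr momentum that occurs:
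$$\alpha_B=\tfrac43\alpha_s(200\ {\rm GeV})=0.141,\qquad \alpha_B^2/4=1/200. \tag{2.5}$$

By leading order we mean the following.

- The renormalization group equations are used at one loop, and the potential at tree level.
- Annihilation is in the S wave at tree level, with the QCD Coulomb interaction summed to all orders.
- Thermal corrections are dropped. So are terms of order $M_Z/m$, except on a Higgs pole.
- Mass splittings among coannihilating particles are kept only in Boltzmann exponents.
- Particles heavier than $1.3m$ are omitted from the thermal bath. Their Boltzmann factor is below $e^{-7.5}$ at the temperatures used.

## III. Supergravity unification and its constraints

The soft terms $m_0,m_{1/2},A_0$ are universal at the GUT scale $M_G$, and electroweak symmetry is broken radiatively. We number the constraints as in Ref. 1:

- i) there is no deeper vacuum which breaks charge or colour;
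- ii) there are no tachyons;
- iii) the collider limits hold (these will not be needed);
- iv) $m_0,m_{\tilde g}\lesssim50$ TeV;
- v) the proton lifetime exceeds the experimental limit;
- vi) $\tilde Z_1$ is the lightest superpartner and a standard thermal relic, with$^{10)}$ $\Omega h^2\le0.122$.

We shall also replace i) by the weaker condition i′) that our vacuum outlives the Universe. Constraints i), i′), v) and vi) are now made quantitative.

*i) Charge and colour constraint*

Any ray in field space gives a necessary condition for stability$^{11)}$. Since $m_U$ will be well below $m_Q$, we use in place of the usual $D$-flat ray
$$|H|^2=4\phi^2,\qquad|\tilde Q|^2=\phi^2,\qquad|\tilde U|^2=2\phi^2. \tag{3.1}$$
Choosing the phases so that the cubic term is negative, one has
$$V=a\phi^2-b\phi^3+\lambda\phi^4,\qquad a=m_Q^2+2m_U^2,\qquad b^2=32y^2X^2, \tag{3.2}$$
$$\lambda=12y^2+\frac{4y^2}{1+c}+\frac{g_3^2}{6}+\frac{g_2^2}{8}(4c-1)^2+\frac{g_Y^2}{2}\Big(2c-\frac76\Big)^2. \tag{3.3}$$
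Constraint i) requires $b^2\le4a\lambda$.

Constraint i′) requires a bounce action$^{12)}$ $S_B\ge400$. Let $S_K$ and $S_V$ be the kinetic and potential parts of the Euclidean action. The least bounce action is the infimum of $S_K^2/4|S_V|$ over all configurations with $S_V<0$ that approach the false vacuum at infinity$^{13)}$. Any trial configuration therefore bounds it from above.

Take $\phi=\phi_0e^{-r^2/R^2}$ on the ray (3.1), where the kinetic term is $7(\partial\phi)^2$. Then
$$S_K=7\pi^2R^2\phi_0^2,\qquad S_V=\pi^2R^4\Big(\frac{a\phi_0^2}{4}-\frac{b\phi_0^3}{9}+\frac{\lambda\phi_0^4}{16}\Big). \tag{3.4}$$
The choice $\phi_0=9a/2b$ gives
$$S_B\le\frac{49\pi^2}{4}\Big(\frac{b^2}{81a}-\frac{\lambda}{16}\Big)^{-1} \tag{3.5}$$
whenever the bracket is positive. Both constraints thus take the form
$$y^2X^2\le\omega\,(m_Q^2+2m_U^2),\qquad
\omega=\begin{cases}\lambda/8&\text{for i)},\\[3pt] \dfrac{81}{32}\Big(\dfrac{\lambda}{16}+\dfrac{49\pi^2}{1600}\Big)&\text{for i′)}.\end{cases}\tag{3.6}$$

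*v) Proton stability constraint*

In minimal SU(5), with $|\mu|$ and the sfermion masses equal to $M_S$, the higgsino dressed dimension five operator gives$^{14)}$
$$\tau(p\to\bar\nu K^+)\simeq4\times10^{35}\,{\rm yr}\ \sin^42\beta\,\Big(\frac{M_S}{100\ \rm TeV}\Big)^2\Big(\frac{M_{H_3}}{10^{16}\ \rm GeV}\Big)^2. \tag{3.7}$$
Here $M_{H_3}$ is the Higgs triplet mass, and the renormalization factor has its reference value 0.1. The limit$^{15)}$ of $5.9\times10^{33}$ yr then reads
$$\tan\beta\lesssim10\,\Big(\frac{M_S}{30\ \rm TeV}\Big)^{1/2}\Big(\frac{M_{H_3}}{10^{17}\ \rm GeV}\Big)^{1/2}. \tag{3.8}$$
Detailed studies that include dark matter generally need$^{2,4)}$ $\tan\beta\lesssim5$. Equation (3.8) is an estimate, and its only role is to motivate the range (2.1). Our limits hold throughout that range, so they do not depend on GUT phases or hadronic matrix elements.

*vi) Relic density constraint*

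Let $Y$ be the number of superpartners per unit entropy, and let $x=m/T$. With the superpartners in kinetic and relative chemical equilibrium one has$^{16)}$
$$\frac{dY}{dx}=-\sqrt{\frac{\pi}{45}}\,g_*^{1/2}M_{Pl}\,\frac{m\,\sigma_{\rm eff}}{x^2}(Y^2-Y_{eq}^2),\qquad \sigma_{\rm eff}=\sum_{ij}r_ir_j\langle\sigma_{ij}v\rangle, \tag{3.9}$$
where $r_i$ is the equilibrium fraction of species $i$.

The solution starts in equilibrium and $Y_{eq}$ decreases, so $Y\ge Y_{eq}$. We divide Eq. (3.9) by $-Y^2$, drop the term in $Y_{eq}^2$, and integrate from $x=25$. With $g_*^{1/2}\le10.4$ and $m$ in TeV,
$$\frac1{Y_\infty}\le\frac1{Y_{eq}(25)}+3.36\times10^{16}\,\frac Jm,\qquad J\equiv\int_{25}^\infty\frac{dx}{x^2}\,m^2\sigma_{\rm eff}. \tag{3.10}$$
This holds wherever freeze-out actually occurs.

The bino alone gives $Y_{eq}\ge0.144\,(2/107)\,x^{3/2}e^{-x}$, so that $1/Y_{eq}(25)<2.2\times10^{11}$. Since $\Omega h^2=2.74\times10^{11}\,mY_\infty$, constraint vi) requires $1/Y_\infty\ge2.24\times10^{12}\,m$. Hence
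$$m(m-0.1)\le1.5\times10^4\,J\qquad(m\ \text{in TeV}). \tag{3.11}$$
It remains to bound the pure number $J$.

## IV. Masses and annihilation rates

*Sum rules*: Define
$$\ell=\frac{\alpha_G}{2\pi}\ln\frac{M_G}{Q},\qquad k_a=\frac2{b_a}\Big[1-\frac1{(1+b_a\ell)^2}\Big],\qquad b_a=\Big(\frac{33}5,1,-3\Big). \tag{4.1}$$
Then $M_a=m_{1/2}/(1+b_a\ell)$. The ratio $\alpha_2/\alpha_1=(1+6.6\ell)/(1+\ell)$ falls from 1.77 to 1.67 over our range of $Q$, so $0.135\le\ell\le0.161$. In particular
$$m_{\tilde W_1}=\min(M_2,|\mu|)\le1.78\,m,\qquad M_2\ge1.66\,m,\qquad M_3\ge3.17\,m. \tag{4.2}$$

The one-loop scalar masses are$^{17)}$
$$
\begin{aligned}
m_Q^2&=m_0^2+(\tfrac43k_3+\tfrac34k_2+\tfrac1{60}k_1)m_{1/2}^2-I,\\
m_U^2&=m_0^2+(\tfrac43k_3+\tfrac4{15}k_1)m_{1/2}^2-2I,\\
m_L^2&=m_{H_1}^2=m_{H_2}^2+3I=m_0^2+(\tfrac34k_2+\tfrac3{20}k_1)m_{1/2}^2,\\
m_E^2&=m_0^2+\tfrac35k_1m_{1/2}^2 .
\end{aligned}\tag{4.3}
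$$
Here $L$ and $E$ denote the left and right sleptons. All dependence on $h_t$ and $A_0$ is in the single quantity $I$. Eliminating $I$ and $m_0$ gives
$$m_Q^2-\tfrac12(m_U^2+m_E^2)=(\tfrac23k_3+\tfrac34k_2-\tfrac5{12}k_1)m_{1/2}^2\ge3.77m^2, \tag{4.4a}$$
$$m_L^2-m_E^2=(\tfrac34k_2-\tfrac9{20}k_1)m_{1/2}^2\ge0.84m^2, \tag{4.4b}$$
$$-m_{H_2}^2+\tfrac32m_U^2-\tfrac12m_E^2=(2k_3-\tfrac34k_2-\tfrac1{20}k_1)m_{1/2}^2\ge7.46m^2. \tag{4.4c}$$

To check the inequalities, note that $dk_a/d\ell=4(1+b_a\ell)^{-3}$ increases with $a$. Each bracket therefore increases with $\ell$, and so does $m_{1/2}^2/m^2$. It is enough to evaluate them at $\ell=0.135$, where $k_a=(0.21829,\,0.44748,\,1.21644)$ and $m_{1/2}^2/m^2=3.5759$. In the same way, all remaining squarks have squared masses above $m_E^2+5.3m^2$.

Radiative breaking gives
$$\mu^2=-m_{H_2}^2+m_A^2\cos^2\beta,\qquad m_A^2\sin^2\beta=\mu^2+m_L^2. \tag{4.5}$$
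Constraint vi) requires $m_U,m_E\ge m$. Equations (2.1), (4.4) and (4.5) then imply
$$m_Q^2>4.7m^2,\qquad m_L>1.35m,\qquad m_A>2m. \tag{4.6}$$
Thus only $\tilde U$ and the right sleptons can coannihilate with the bino.

If $m_U\le1.3m$, the same equations give $m_A>2.69m$. The heavy Higgs pole is then suppressed by $e^{-0.69x}$ and plays no part in stop coannihilation. For $m_U=m$ they also give $|\mu|>2.5m$.

*The stop–Higgs amplitude*: At threshold, $\tilde U\tilde U^*\to HH^*$ proceeds through the quartic coupling and through $\tilde Q$ exchange at $t=-m^2$. The amplitude is
$$\kappa=y^2-\frac{g_Y^2c}{3}-\frac{y^2X^2}{m_Q^2+m^2}. \tag{4.7}$$
Its growth with $X$ is what lengthens the strips of Ref. 4.

Clearly $\kappa\le0.60$. By Eq. (4.6), $(m_Q^2+2m^2)/(m_Q^2+m^2)<1.176$, so Eq. (3.6) gives
$$-\kappa\le1.176\,\omega+\tfrac13g_Y^2c-y^2. \tag{4.8}$$
No mass appears on the right. That side increases with each coupling in Eq. (2.4). It is also convex in $c$, so its maximum is at an end point:

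| $c$ | $\lambda$ | $\omega$ for i) | Eq. (4.8) for i) | $\omega$ for i′) | Eq. (4.8) for i′) |
|---|---|---|---|---|---|
| 1 | 9.054 | 1.132 | 0.778 | 2.198 | 2.032 |
| 5/13 | 9.114 | 1.140 | 0.759 | 2.207 | 2.014 |

Therefore, for all $m_0$, $m_{1/2}$ and $A_0$,
$$|\kappa|\le0.78\quad\text{under i)},\qquad\quad|\kappa|\le2.04\quad\text{under i′)}. \tag{4.9}$$

*Cross-sections*: The channels are the familiar ones$^{18)}$. We write $\hat\sigma=m^2\sigma v$, averaged over initial spin and colour. At threshold $\hat\sigma=\overline{|\mathcal M|^2}/32\pi$, with a factor 1/2 for identical final particles.

Annihilation of $\tilde U\tilde U^*$ into gauge bosons comes from the contact term, and equals $\sum_{ab}g_a^2g_b^2\,{\rm Tr}\{T^a,T^b\}^2/288\pi$. The Higgs channel has two doublet components and a colour average of 1/3. Fermion pairs are produced only in the P wave. The colour singlet and octet parts are then
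$$\hat\sigma_1=\frac{g_3^4}{108\pi}+\frac{2g_Y^4}{243\pi}+\frac{\kappa^2}{48\pi}\le\begin{cases}0.00664&\text{under i)},\\0.0302&\text{under i′)},\end{cases}\tag{4.10}$$
$$\hat\sigma_8=\frac{5g_3^4}{216\pi}+\frac{4g_3^2g_Y^2}{81\pi}\le0.0085. \tag{4.11}$$

Two stops in the S wave form a colour sextet. They annihilate into two top quarks by gluino and bino exchange, with
$$\hat\sigma_6=\frac2{3\pi}\Big[\frac{g_3^2}{3}\frac{mM_3}{M_3^2+m^2}+\frac{2g_Y^2}{9}\Big]^2\le0.0031. \tag{4.12}$$
The octet and sextet potentials are repulsive, so the Coulomb interaction only lowers these two rates.

A bino and a stop annihilate into a top quark and a gauge boson through an $s$-channel top, with
$$\hat\sigma=\frac{g_Y^2}{72\pi}\Big(\frac43g_3^2+\frac49g_Y^2\Big)\le0.00081. \tag{4.13}$$
They also annihilate into a quark doublet and $H$, by top, $\tilde Q$ and higgsino exchange. Adding the three amplitudes in absolute value gives
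$$\hat\sigma\le\frac{g_Y^2}{8\pi}\Big[\frac y3+\frac{y|X|m}{6(m_Q^2+m^2)}+\frac{ym(m+|\mu|\cot\beta)}{2(\mu^2+m^2)}\Big]^2\le0.00148. \tag{4.14}$$
The three terms are at most 0.259, 0.113 and 0.143. The second uses Eqs. (3.6) and (4.6), and the third uses $|\mu|>2.5m$.

The right sleptons have only hypercharge interactions. Their rates, in units of $g_Y^4/\pi$, are as follows:

| Initial state | equal sleptons | unequal sleptons | slepton–antislepton | slepton–stop | slepton–bino |
|---|---|---|---|---|---|
| $\hat\sigma$ | 1/4 | 1/8 | $\le9/64$ | 1/18 | 1/32 |

The largest of these is 0.0016. Two binos have no S-wave channel at this order: fermion pairs are forbidden by helicity, $HH^*$ by CP, and heavy Higgs final states by Eq. (4.6). Thus every pair not made of two stops or antistops has
$$\hat\sigma\le\hat\sigma_0=0.0023. \tag{4.15}$$

*Sommerfeld factor and stoponium*: In the singlet channel the potential is $-\alpha_B/r$, with binding energies $E_B/n^2$, where $E_B=m/200$. Put $z=E_B/T=x/200$ and $w=2\pi\alpha_B/v$. Since $w^2/(e^w-1)<2/3$, the Sommerfeld factor obeys
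$$\frac{w}{1-e^{-w}}\le w+\frac2{3w}.$$
The Maxwell averages are $\langle1/v\rangle=\sqrt{x/\pi}$ and $\langle v\rangle=4/\sqrt{\pi x}$. The averaged factor is therefore at most
$$S_c(z)=4\sqrt{\pi z}+0.12/\sqrt z. \tag{4.16}$$

Bound states are most effective in ionization equilibrium$^{19)}$, as the following argument shows. Let $u_B$ be the density of level $B$ divided by its equilibrium density, and let $u=(Y/Y_{eq})^2\ge1$. By detailed balance, the quasi-stationary rate equations are
$$\Gamma^{\rm ion}_B(u-u_B)+\sum_{B'}\Gamma_{B\to B'}(u_{B'}-u_B)+\Gamma_B^{\rm dec}(1-u_B)=0. \tag{4.17}$$
Each $u_B$ is a weighted mean of $u$, 1 and the other $u_{B'}$, so none can exceed $u$. Setting $u_B=u$ thus bounds the depletion for any capture mechanism and any transitions between levels.

The level $nS$ has $|\psi_n(0)|^2=(m\alpha_B/2n)^3/\pi$. It adds at most
$$\Big(\frac{4\pi}{mT}\Big)^{3/2}|\psi_n(0)|^2e^{z/n^2}=\frac{8\sqrt\pi}{n^3}\,z^{3/2}e^{z/n^2} \tag{4.18}$$
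to the factor multiplying $\hat\sigma_1$. Since $\sum_{n\ge2}n^{-3}<0.21$, the full factor is at most
$$S(z)=S_c(z)+8\sqrt\pi\,z^{3/2}\big(e^z+0.21e^{z/4}\big). \tag{4.19}$$

## V. Analysis and Results

Let $\delta=(m_U-m)/m$, and let $p$ be the fraction of superpartners which are stops or antistops. Sleptons can only reduce this fraction, so
$$p\le\frac3{3+e^{\delta x}}\le\frac34. \tag{5.1}$$
Away from the heavy Higgs pole, Section IV gives
$$m^2\sigma_{\rm eff}\le\tfrac12p^2\hat\sigma_1S+\hat\sigma_0+\tfrac12p^2(\hat\sigma_8+\hat\sigma_6-2\hat\sigma_0). \tag{5.2}$$
The last two terms together are below 0.0043. Hence
$$J\le\frac{\hat\sigma_1}{400}\int_{1/8}^\infty\frac{dz}{z^2}\,p^2S(z)+J_R,\qquad J_R=\frac{0.0043}{25}=1.72\times10^{-4}. \tag{5.3}$$

We distinguish four cases: (1) no light stop; (2) a light stop with $\delta\ge0.5\%$ and a stable vacuum; (3) a stable vacuum with arbitrary $\delta$; and (4) a long-lived vacuum.

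**(1) No light stop.** For $m_U>1.3m$ the non-resonant part of $J$ is at most $\hat\sigma_0/25$. The heavy Higgs pole may now lie near threshold, so we must keep the couplings induced by electroweak breaking.

For any cross-section, Maxwell averaging gives
$$\int_0^\infty\frac{dx}{x^2}\langle\sigma v\rangle=\int_0^\infty v\,dv\,(\sigma v).$$
A narrow pole has $\sigma v=\pi\overline{|\mathcal M|^2}\,\delta(s-m_A^2)/2m^2$, with $s=m^2(4+v^2)$. Wherever it lies, it contributes at most $\pi\overline{|\mathcal M|^2}/4m^2$ to $J$.

Put $\Delta=g_YM_Z\sin\theta_W\le0.0173$ TeV. The bino couples to $A$ through its higgsino admixture, with strength $g_A\le\Delta/(|\mu|-m)$. Thus $\overline{|\mathcal M|^2}=2m^2g_A^2\le8\Delta^2$. A slepton pair couples to the heavy scalar through the $D$-term, with $|\mathcal M|\le\Delta$. For $m\ge2.8$ TeV,
$$J\le\frac{\hat\sigma_0}{25}+\frac{9\pi\Delta^2}{4m^2}<3.7\times10^{-4}. \tag{5.4}$$
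Equation (3.11) then gives $m<2.5$ TeV, a contradiction. A bino above 2.8 TeV must therefore coannihilate with the stop.

**(2) Light stop and stable vacuum.** For $\delta\ge k/200$ the integral in Eq. (5.3) is at most
$$N_k=\int_{z\ge1/8}f_k\,d\ln z,\qquad f_k=\frac{9\,S(z)}{z\,(3+e^{kz})^2}. \tag{5.5}$$
The integrands are elementary and smooth. Their values are listed below, together with a function $f_0$ needed in case (3).

| $z$ | 1/8 | 1/4 | 1/2 | 1 | 2 | 4 | 8 |
|---|---|---|---|---|---|---|---|
| $f_1$ | 15.56 | 12.67 | 12.20 | 13.65 | 13.36 | 4.25 | 0.12 |
| $f_2$ | 14.48 | 10.76 | 8.06 | 4.13 | 0.43 | 0.00 | 0.00 |
| $f_0$ | 0.038 | 0.060 | 0.108 | 0.221 | 0.373 | 0.258 | 0.130 |

The trapezoidal rule gives $N_1=44.3$ and $N_2=21.2$, while Simpson's rule gives 43.7 and 21.0. The region $z>8$ adds less than 0.02, so temperatures near confinement do not matter. We round up to $N_1=45$ and $N_2=21.5$.

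With $\hat\sigma_1\le0.00664$, Eq. (5.3) gives $J\le9.19\times10^{-4}$ and $J\le5.29\times10^{-4}$ respectively. Equations (3.11) and (4.2) now yield the main result:
$$m_{\tilde Z_1}\lesssim3.8\ {\rm TeV},\qquad m_{\tilde W_1}\lesssim6.7\ {\rm TeV}\qquad(\delta\ge0.5\%), \tag{5.6a}$$
$$m_{\tilde Z_1}\lesssim2.9\ {\rm TeV},\qquad m_{\tilde W_1}\lesssim5.2\ {\rm TeV}\qquad(\delta\ge1\%). \tag{5.6b}$$
The condition $\delta\ge0.5\%$ says that the splitting is at least the stoponium binding energy.

**(3) Arbitrary splitting.** The published strips end at $\delta=0$, where ionization equilibrium gives no finite bound. To compare with them we follow Refs. 4 and 20 and keep one bound state, formed by gluon emission. It contributes $K_SK_C/(K_S+K_C)$ to the stop–antistop $\hat\sigma$. Here $K_S=8\sqrt\pi\,\hat\sigma_1z^{3/2}e^z$ is the rate in ionization equilibrium, and $K_C$ is the thermally averaged capture rate.

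With $\zeta=\alpha_B/v$, the capture cross-section of Harz and Petraki$^{20)}$ is
$$\hat\sigma_C=\frac{2^5\,17^2}{3^4}\,\pi\alpha_s\alpha_B\left[\frac{\pi\zeta/4}{e^{\pi\zeta/4}-1}\Big(1+\frac{\zeta^2}{64}\Big)\frac{\zeta^4e^{(\zeta/2)\,{\rm arccot}\,\zeta}}{(1+\zeta^2)^3}\right]. \tag{5.7}$$
The bracket peaks near $\zeta=1.2$ and stays below 0.135. The coupling $\alpha_s$ is taken at the gluon energy, which exceeds $E_B$. We may assume $m\ge5$ TeV here, so that $\alpha_s\le0.15$. Including stimulated emission, $K_C\le1.04/(1-e^{-z})$.

Let $f_0=K_SK_C/[z(K_S+K_C)]$, evaluated with the upper bounds on $\hat\sigma_1$ and $K_C$. The table gives $\int f_0\,d\ln z=0.77$ up to $z=8$, and the tail adds 0.13. We round the sum up to 0.92. Also $\int_{1/8}^\infty S_c\,dz/z^2=41.92$. Using $p\le3/4$,
$$J\le\frac{9}{6400}\,(41.92\,\hat\sigma_1+0.92)+J_R\le1.86\times10^{-3}. \tag{5.8}$$
It follows that
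$$m_{\tilde Z_1}\lesssim5.4\ {\rm TeV},\qquad m_{\tilde W_1}\lesssim9.5\ {\rm TeV}\qquad(\delta\ge0). \tag{5.9}$$

This is the limit to compare with the 8–8.5 TeV of Ref. 4. At leading order, no choice of $A_0$ in the region (2.1) reaches such masses with a stable vacuum. QCD interactions alone allow$^{20)}$ $m=3.3$ TeV. No further restriction on $\kappa$ could therefore lower Eq. (5.9) by more than a factor of about 1.6.

**(4) Long-lived vacuum.** Under i′) the calculation of case (2) applies with $\hat\sigma_1\le0.0302$. It gives $J\le3.57\times10^{-3}$ and $J\le1.80\times10^{-3}$, so that
$$m_{\tilde Z_1}\lesssim7.4\ {\rm TeV},\qquad m_{\tilde W_1}\lesssim13.2\ {\rm TeV}\qquad(\delta\ge0.5\%), \tag{5.10a}$$
$$m_{\tilde Z_1}\lesssim5.3\ {\rm TeV},\qquad m_{\tilde W_1}\lesssim9.4\ {\rm TeV}\qquad(\delta\ge1\%). \tag{5.10b}$$

*Non-universal soft terms*: Universality entered only through Eqs. (4.2)–(4.6). Consider any MSSM spectrum with real parameters and no flavour mixing, in which the bino and $\tilde U$ are the only superpartners below $1.3m$. Assume $|\mu|\ge1.5m$, $m_A\ge2.6m$, $\tan\beta\ge1.5$ and a stable vacuum.

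The factor 1.176 in Eq. (4.8) becomes 1.372, so $|\kappa|\le1.0$. Equations (4.10)–(4.14) then give $\hat\sigma_1\le0.00924$, $\hat\sigma_6\le0.0074$ and $\hat\sigma_0\le0.0030$, and hence $J_R\le2.4\times10^{-4}$. For $\delta\ge0.5\%$ one finds $J\le1.28\times10^{-3}$, or
$$m_{\tilde Z_1}\lesssim4.5\ {\rm TeV}. \tag{5.11}$$

*Range of validity*: Three restrictions should be kept in mind.

First, the limits hold at the order defined in Section II, and we have not bounded the higher orders. The masses scale as $\sqrt J$, so a 30% increase in the rates would raise them by about 14%.

Second, for $\delta<0.5\%$ we have a limit only in the approximation of one bound state. Excited levels and annihilation after confinement can be important at very small splitting$^{21)}$.

Third, we have not treated $|\mu|<1.5M_1$ or large $\tan\beta$. The former region contains the known higgsino solution near 1.1 TeV$^{2)}$. A general limit there would need a separate study of bino–higgsino coannihilation on the heavy Higgs pole.

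## VI. Conclusion

The light chargino mass has been bounded analytically in supergravity unified models with a bino-like neutralino and small $\tan\beta$, for $m_0$ and $m_{\tilde g}$ up to 50 TeV. Mass sum rules leave stop coannihilation as the only way to accommodate a neutralino above 2.8 TeV. Charge and colour conservation limits the stop–Higgs amplitude to $|\kappa|\le0.78$, whatever the soft terms.

At leading order the relic density then gives $m_{\tilde W_1}\lesssim6.7$ TeV for a stop splitting of at least 0.5%, with all stoponium levels included. A merely long-lived vacuum relaxes this to 13.2 TeV. With a stable vacuum and one bound state, any splitting gives $m_{\tilde W_1}\lesssim9.5$ TeV, compared with about 14 TeV at the ends of the published strips. None of these limits relies on a calculation of the Higgs mass.

**References**

1) P. Nath and R. Arnowitt, "SUSY Particles", CERN-TH.7227/94 (1994).

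2) J. Ellis, J.L. Evans, F. Luo, N. Nagata, K.A. Olive and P. Sandick, arXiv:1509.08838; J. Ellis, J.L. Evans, N. Nagata, K.A. Olive and L. Velasco-Sevilla, arXiv:1912.04888; J.L. Evans and T.T. Yanagida, arXiv:2109.12505; J. Ellis, J.L. Evans, S. Hor, N. Nagata and K.A. Olive, arXiv:2603.22418.

3) J. Ellis, K.A. Olive and J. Zheng, arXiv:1404.5571.

4) J. Ellis, J.L. Evans, F. Luo, K.A. Olive and J. Zheng, arXiv:1801.09855.

5) K. Griest and M. Kamionkowski, *Phys. Rev. Lett.* **64** (1990) 615.

6) M. Ratz, K. Schmidt-Hoberg and M.W. Winkler, arXiv:0808.0829; J. Pradler and F.D. Steffen, arXiv:0808.2462.

7) J.E. Camargo-Molina, B. O'Leary, W. Porod and F. Staub, arXiv:1309.7212.

8) A. Pierce, N.R. Shah and S. Vogl, arXiv:1706.01911; N. Blinov and D.E. Morrissey, arXiv:1310.4174.

9) D. Buttazzo et al., arXiv:1307.3536.

10) Planck Collaboration, arXiv:1807.06209.

11) J.M. Frère, D.R.T. Jones and S. Raby, *Nucl. Phys.* **B222** (1983) 11; J.A. Casas, A. Lleyda and C. Muñoz, hep-ph/9507294.

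12) A. Kusenko, P. Langacker and G. Segrè, hep-ph/9602414.

13) S. Coleman, V. Glaser and A. Martin, *Commun. Math. Phys.* **58** (1978) 211. For several fields see H. Brezis and E.H. Lieb, *Commun. Math. Phys.* **96** (1984) 97; K. Blum, M. Honda, R. Sato, M. Takimoto and K. Tobioka, arXiv:1611.04570.

14) J. Hisano, D. Kobayashi, T. Kuwahara and N. Nagata, arXiv:1304.3651, Eq. (19); see also T. Goto and T. Nihei, hep-ph/9808255.

15) Super-Kamiokande Collaboration, *Phys. Rev.* **D90** (2014) 072005.

16) K. Griest and D. Seckel, *Phys. Rev.* **D43** (1991) 3191; P. Gondolo and G. Gelmini, *Nucl. Phys.* **B360** (1991) 145.

17) L. Ibáñez, C. López and C. Muñoz, *Nucl. Phys.* **B256** (1985) 218. For sum rules of this kind see S.P. Martin and P. Ramond, *Phys. Rev.* **D48** (1993) 5365.

18) J. Ellis, K.A. Olive and Y. Santoso, hep-ph/0112113.

19) S. Kim and M. Laine, arXiv:1609.00474; S. Biondini and M. Laine, arXiv:1801.05821; T. Binder, L. Covi and K. Mukaida, arXiv:1808.06472.

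20) J. Harz and K. Petraki, arXiv:1805.01200.

21) M. Garny and J. Heisig, arXiv:2112.01499; H. Fukuda, F. Luo and S. Shirai, arXiv:1812.02066.
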